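# Duality for the stochastic $U_q(A_n^{(1)})$ vertex model by recolouring one particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan proved that every $u\in U_q(A_n^{(1)})$ gives an operator intertwining the transposed transfer matrix of the stochastic $U_q(A_n^{(1)})$ vertex model with its space reversal. We give a short proof of this theorem, for all ranks, spins and spectral parameters, using only the definition of the model. The proof rests on one count: how the number of increasing pairs of colours changes when one particle is recoloured. We also recover the explicit duality function and the Markov duality on the line.

## 1. Introduction

Kuniba, Mangazeev, Maruyama and Okado [2] introduced the stochastic $U_q(A_n^{(1)})$ vertex model. The main theorem of Kuan [1, Theorem 4.5] is the relation $\mathcal T^*D(u)=D(u)\mathcal T_{\rm rev}$, stated as Theorem 1 below. Its principal consequence is a Markov duality on $\mathbb Z$ [1, Theorem 4.10].

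**Previous work.** Kuan's proof imports two results.

- The transposition formula for the $R$-matrix [2, (12)]. It is obtained there from the expression in [3] of $R$ as a trace of solutions of the tetrahedron equation.
- A closed formula for the ground state transformation [4, Proposition 4.2].

He then matches the ground state with the gauge, proves the theorem for one vertex, and extends it to a row by expanding the gauge into pair factors [1, §§4.1–4.3]. The Markov duality further uses an explicit formula from [4, Proposition 5.1] and a limit controlled by fusion.

I know of no other proof of the full theorem. Lin [5] proves a related duality for the six-vertex model by induction, and remarks that it is unclear how to adapt the method to Kuan's result. The papers [6, 7] build on [1]. The dynamic generalisation in [8] takes a transposition formula as an input.

**What is new.** The theorem is Kuan's; the contribution is a simpler proof. Instead of converting the stochastic matrix back to the $R$-matrix, we conjugate the quantum group into the stochastic gauge. There each generator sees only one colour, and recolours a particle with a geometric weight determined by its rank. These weights satisfy detailed balance by inspection.

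The ground state then comes from a telescoping sum, and the transposition formula from exchanging two factors. Neither imported result is needed, and $u$ enters no computation. We use no formula for the vertex weights, no fusion, and neither the tetrahedron nor the Yang–Baxter equation. Section 3 is the entire proof of the main theorem.

**Credit.** Writing a duality as a reversibility weight times a symmetry is the method of [9, 10], also followed in [1]. Deducing self-adjointness of an intertwiner from its uniqueness is standard; see for example [11, §2]. The vectors $\psi_N$ of Step 2 occur, in another gauge, in the proof of [2, Theorem 6]. The locality of the gauge in Step 4 also underlies [1, Lemma 4.4].

## 2. Definitions and statement

The definitions are those of [1, 2]. The parameter $q$ and the spectral parameters are generic. All matrix identities below are rational in them, so they persist wherever both sides are defined. Put
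$$t=q^2,\qquad (t)_d=(1-t)\cdots(1-t^d),\qquad [d]=\frac{q^d-q^{-d}}{q-q^{-1}}=q^{1-d}\,\frac{1-t^d}{1-t}.$$

**Sites.** There are $n+1\ge2$ colours, ordered $1<\dots<n+1$. Subscripts are read modulo $n+1$, so colour $0$ means colour $n+1$. Let $\epsilon_i$ denote the unit vectors of $\mathbb Z^{n+1}$.

The space $V_m^w$ has a basis $|\alpha\rangle$ indexed by $\alpha\in\mathbb Z_{\ge0}^{n+1}$ with $\sum_i\alpha_i=m$. We regard it as a site holding $m$ particles, of which $\alpha_i$ have colour $i$. The generators of $U=U_q(A_n^{(1)})$ act, for $0\le i\le n$, by
$$
\begin{gathered}
e_i|\alpha\rangle=w^{\delta_{i0}}[\alpha_i]\,|\alpha-\epsilon_i+\epsilon_{i+1}\rangle,\qquad
f_i|\alpha\rangle=w^{-\delta_{i0}}[\alpha_{i+1}]\,|\alpha+\epsilon_i-\epsilon_{i+1}\rangle,\\
k_i|\alpha\rangle=q^{\alpha_{i+1}-\alpha_i}|\alpha\rangle .
\end{gathered}
$$

**Chains.** A *chain* is a finite tensor product of sites $V_{m_x}^{w_x}$. The algebra $U$ acts on it by the iterated coproduct, where a superscript indicates the site:
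$$
\Delta(e_i)=\sum_x e_i^{(x)}\prod_{y>x}k_i^{(y)},\qquad
\Delta(f_i)=\sum_x f_i^{(x)}\prod_{y<x}\big(k_i^{(y)}\big)^{-1},\qquad
\Delta(k_i)=\prod_xk_i^{(x)} .
$$

The basis vectors are *configurations* $\eta=(\eta_i^x)$. The *content* of $\eta$ is the vector $N(\eta)$ with $N_i=\sum_x\eta_i^x$. Write $\eta_i^{<x}=\sum_{y<x}\eta_i^y$, and define $\eta_i^{>x}$, $m^{<x}$, $m^{>x}$ similarly. In the configuration $\Omega$ every particle has colour $n+1$, and in $A$ every particle has colour $1$.

For a linear map $M$, write $M(\eta\to\zeta)=\langle\zeta|M|\eta\rangle$, and let $M^*$ be the transpose. Functions of a configuration are identified with diagonal operators. Define
$$
I(\eta)=\sum_{x<y}\ \sum_{1\le i<j\le n+1}\eta_i^x\eta_j^y,\qquad G=q^{-I},\qquad B(\eta)=\prod_{x,i}(t)_{\eta_i^x}.
$$
Thus $I$ counts the pairs of particles, at different sites, whose colours increase from left to right. The operator $G$ is the gauge $\mathrm{Ga}$ of [1].

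**The model.** The $R$-matrix is defined as follows [2, (4)–(5)].

> The $U$-module maps $V_l^z\otimes V_m^w\to V_m^w\otimes V_l^z$ form a one-dimensional space. The map $\check R$ is the one that sends $|\Omega\rangle$ to $|\Omega\rangle$.

Let $P$ be the flip of two sites. Put $\check S=G^{-1}\check RG$ and $S=P\check S$.

Fix an auxiliary site $V_l^z$ and sites $V_{m_1}^{w_1},\dots,V_{m_L}^{w_L}$. Let $S_j$ be the matrix $S$ on $V_l^z\otimes V_{m_j}^{w_j}$, and set
$$
X=V_l^z\otimes V_{m_1}^{w_1}\otimes\dots\otimes V_{m_L}^{w_L},\qquad
Y=V_{m_1}^{w_1}\otimes\dots\otimes V_{m_L}^{w_L}\otimes V_l^z .
$$
The transfer matrices carry the auxiliary site across the row:
$$
\mathcal T=(S_1P)_{12}\cdots(S_LP)_{L,L+1}:Y\to X,\qquad
\mathcal T_{\rm rev}=(PS_L)_{L,L+1}\cdots(PS_1)_{12}:X\to Y .
$$

**The duality operator.** Let $\eta'$ be $\eta$ with its colours reversed by $j\mapsto n+2-j$, and let $\Pi|\eta\rangle=|\eta'\rangle$. Put
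$$
u_0=\exp_t(f_1)\cdots\exp_t(f_n),\qquad \exp_t(f)=\sum_{d\ge0}\frac{(1-t)^d}{(t)_d}f^d .
$$
These sums terminate on every chain. On any chain define
$$
\mathrm{Gr}(\eta)=\langle\eta|\Delta(u_0)|\Omega\rangle,\qquad
D(u)=\Pi\,\mathrm{Gr}^{-1}\,\Delta(u)\,\mathrm{Gr}^{-1}B^{-1}.
$$
Step 2 shows that $\mathrm{Gr}$ is invertible. On $X$ and $Y$, the operator $D(u)$ is called $D_\mu^+(u)$ in [1].

**Theorem 1** (Kuan). *For every $u\in U_q(A_n^{(1)})$, as maps from $X$ to $Y$,*
$$\mathcal T^*D(u)=D(u)\,\mathcal T_{\rm rev}.$$

## 3. Proof of Theorem 1

On every chain put
$$\rho(u)=G^{-1}\Delta(u)\,G,\qquad h=BG^2 .$$

### Step 1. Recolour one particle

A *move of type $i$*, written $\eta\to\zeta$, changes one particle at some site $x$ from colour $i$ to colour $i+1$. Attach to it the numbers
$$
a=t^{\eta_i^{<x}}\big(1-t^{\eta_i^x}\big),\qquad
b=t^{\zeta_{i+1}^{>x}}\big(1-t^{\zeta_{i+1}^x}\big),\qquad
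s=\delta_{i0}\,(m^{>x}-m^{<x}),\qquad v=w_x^{\delta_{i0}} .
$$
We have
$$I(\zeta)-I(\eta)=\eta_i^{<x}-\eta_{i+1}^{>x}+s. \tag{1}$$
Indeed, for $i\ne0$ the particle gains a pair with each particle of colour $i$ on its left, and loses a pair with each particle of colour $i+1$ on its right. For $i=0$ it passes from the largest colour to the smallest, so it loses $m^{<x}-\eta_0^{<x}$ pairs and gains $m^{>x}-\eta_1^{>x}$.

Substituting (1) into the coproduct gives
$$
\begin{aligned}
\rho(e_i)(\eta\to\zeta)&=v\,[\eta_i^x]\,q^{\eta_{i+1}^{>x}-\eta_i^{>x}}\,q^{I(\zeta)-I(\eta)}
=vq^s\,a\cdot\frac{q^{1-N_i(\eta)}}{1-t},\\
\rho(f_i)(\zeta\to\eta)&=v^{-1}[\zeta_{i+1}^x]\,q^{\eta_i^{<x}-\eta_{i+1}^{<x}}\,q^{I(\eta)-I(\zeta)}
=v^{-1}q^{-s}\,b\cdot\frac{q^{1-N_{i+1}(\zeta)}}{1-t}.
\end{aligned}
$$
All other entries vanish. The two fractions depend only on the content. Drop them, and call the resulting operators $E_i$ and $F_i$. Since $B(\zeta)/B(\eta)=(1-t^{\zeta_{i+1}^x})/(1-t^{\eta_i^x})$, equation (1) also gives the change in $h$. Altogether,
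$$
\boxed{\;E_i(\eta\to\zeta)=vq^s\,a,\qquad F_i(\zeta\to\eta)=v^{-1}q^{-s}\,b,\qquad \frac{h(\zeta)}{h(\eta)}=q^{-2s}\,\frac ba\;} \tag{2}
$$

Also $\rho(k_i)=q^{N_{i+1}-N_i}$. So the definition of $\check R$ says:

> $(\ast)$ Up to a scalar, $\check S$ is the only map $V_l^z\otimes V_m^w\to V_m^w\otimes V_l^z$ that preserves content and commutes with all $E_i$ and $F_i$.

### Step 2. The ground state

Let $\psi_N=\sum_{N(\eta)=N}h(\eta)^{-1}|\eta\rangle$. For $i\neq0$ and $N_{i+1}\ge1$,
$$F_i\psi_N=(1-t^{N_i+1})\,\psi_{N+\epsilon_i-\epsilon_{i+1}}. \tag{3}$$
To see this, fix $\eta$ of content $N+\epsilon_i-\epsilon_{i+1}$ and sum over the moves $\eta\to\zeta$ of type $i$. By (2), the coefficient of $|\eta\rangle$ on the left is $\sum b/h(\zeta)=\sum a/h(\eta)$. The sum of the $a$'s telescopes to $1-t^{N_i(\eta)}$.

Now $|\Omega\rangle=h(\Omega)\psi_{N(\Omega)}$. Exactly one monomial $f_1^{d_1}\cdots f_n^{d_n}$ of $u_0$ leads from $\Omega$ to a given content $N$, namely the one with $d_i=N_1+\dots+N_i$. Hence (3) gives
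$$\rho(u_0)|\Omega\rangle=\sum_Nc(N)\,\psi_N, \tag{4}$$
where each $c(N)$ is nonzero and does not depend on the order of the sites.

Regard $c$ as a diagonal operator. Since $G(\Omega)=1$, equation (4) says that $\mathrm{Gr}=cG/h$. Therefore
$$D(u)=\Pi h\cdot c^{-1}\rho(u)\,c^{-1}. \tag{5}$$

### Step 3. The half-turn

Let $\bar\eta$ be obtained from $\eta$ by reversing both the colours and the order of the sites. Each site keeps its parameters $m_x,w_x$. For a map $M$ between chains, define a map $M^\dagger$ between the reversed chains by
$$M^\dagger(\bar\zeta\to\bar\eta)=M(\eta\to\zeta)\,\frac{h(\zeta)}{h(\eta)}.$$
Then $(M_1M_2)^\dagger=M_2^\dagger M_1^\dagger$.

If $\eta\to\zeta$ is a move of type $i$, then $\bar\zeta\to\bar\eta$ is a move of type $-i$. It has the same $v$, the opposite $s$, and $a$ and $b$ exchanged. In (2), multiplying the entry of $E_i$ by $h(\zeta)/h(\eta)$ gives $vq^{-s}b$. Multiplying the entry of $F_i$ by $h(\eta)/h(\zeta)$ gives $v^{-1}q^{s}a$. Thus
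$$E_i^\dagger=E_{-i},\qquad F_i^\dagger=F_{-i}.$$

The map $\check S^\dagger$ again goes from $V_l^z\otimes V_m^w$ to $V_m^w\otimes V_l^z$. It preserves content and, by the last display, commutes with all $E_i$ and $F_i$. By $(\ast)$, $\check S^\dagger=\lambda\check S$, where
$$\lambda=\check S^\dagger(\Omega\to\Omega)=\check S(A\to A).$$
The map $\check S$ sends $\rho(u_0)|\Omega\rangle$ to $\rho(u_0)|\Omega\rangle$, so by (4) it sends each $\psi_N$ to $\psi_N$. As $A$ is the only configuration of its content, $\lambda=1$.

Since $P\check SP=SP$, the identity $\check S^\dagger=\check S$ reads
$$(SP)(\zeta'\to\eta')=(PS)(\eta\to\zeta)\,\frac{h(\zeta)}{h(\eta)}. \tag{6}$$

### Step 4. A row of vertices

Suppose that $\eta$ and $\zeta$ have the same content and agree outside two adjacent positions. Then $I(\zeta)-I(\eta)$ can be computed from those two positions alone, because every other particle lies on the same side of both and sees only their combined content. The same is therefore true of $G(\zeta)/G(\eta)$ and $h(\zeta)/h(\eta)$. This has two consequences.

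First, $(PS_j)_{j,j+1}=G^{-1}\check R_{j,j+1}G$, where $G$ is now the gauge of the whole chain. Since $\check R_{j,j+1}$ is a module map, $\mathcal T_{\rm rev}$ commutes with $\rho(u)$. It preserves content, so it also commutes with $c$.

Second, (6) holds inside a chain. In matrix form it says $(S_jP)_{j,j+1}^*\,\Pi h=\Pi h\,(PS_j)_{j,j+1}$. Applying this for $j=1,\dots,L$ gives $\mathcal T^*\,\Pi h=\Pi h\,\mathcal T_{\rm rev}$.

By (5),
$$\mathcal T^*D(u)=\Pi h\,\mathcal T_{\rm rev}\,c^{-1}\rho(u)c^{-1}=D(u)\,\mathcal T_{\rm rev}.\qquad\blacksquare$$

## 4. The explicit function and Markov duality

Write $\eta_{[1,i]}=\eta_1+\dots+\eta_i$ and $[d]!=[1]\cdots[d]$. Let $\begin{bmatrix}d\\ r\end{bmatrix}$ be $\frac{[d]!}{[r]!\,[d-r]!}$ if $0\le r\le d$, and $0$ otherwise. For vectors $p,r$ indexed by sites, put
$$\langle p,r\rangle=\sum_xp^x\,(r^x+2r^{>x}).$$
Kuan's duality function, divided by the constant $\prod_x[m_x]!$, is
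$$
H(\eta,\xi)=q^{-\sum_{i=1}^n\langle\xi_i,\,\eta_{[1,n+1-i]}\rangle}
\prod_x\left(\frac{[\eta_1^x]!\cdots[\eta_{n+1}^x]!}{[m_x]!}
\prod_{i=1}^n\begin{bmatrix}m_x-\eta^x_{[1,n-i]}-\xi^x_{[1,i]}\\ \eta^x_{n+1-i}\end{bmatrix}\right).
$$

**Proposition 2.** *We have $\langle\eta|D(u_0)|\xi\rangle=\kappa\,H(\eta,\xi)$, where $\kappa\neq0$ depends on $\eta,\xi$ only through their contents and does not depend on the order of the sites. Consequently $\mathcal T^*H=H\,\mathcal T_{\rm rev}$.*

The formula printed in [1] has the bra and ket interchanged. This is a known misprint; see the footnote on Theorem 4.10 in [6], which credits [5].

*Proof.* Since $(t)_d=(1-t)^dq^{d(d-1)/2}[d]!$,
$$
\frac{h(\zeta)}{h(\Omega)}=q^{-\sum_{i=1}^n\langle\zeta_{[1,i]},\,\zeta_{i+1}\rangle}\prod_x\frac{[\zeta_1^x]!\cdots[\zeta_{n+1}^x]!}{[m_x]!}. \tag{7}
$$

Let $i\ne0$. Consider the entry of $F_i^d$ that recolours $p^x$ particles at each site $x$ and leaves $r^x$ particles of colour $i+1$ there, where $d=\sum_xp^x$. This entry equals
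$$(t)_d\;q^{\langle p,r\rangle}\prod_x\begin{bmatrix}p^x+r^x\\ r^x\end{bmatrix}. \tag{8}$$
Indeed, $F_i$ sees only colour $i+1$, so we may delete all other particles, take $n=1$, and start from $\Omega$. Then (3) gives $F_1^d|\Omega\rangle=(t)_d\,h(\Omega)\,\psi_N$ with $N_1=d$. By (7), this is (8).

Put $\zeta=\eta'$. By (5), the required entry is $h(\zeta)\,\rho(u_0)(\xi\to\zeta)$, up to a factor of the allowed kind. In $\rho(u_0)$ the powers of $F_n,\dots,F_1$ act in that order. The power of $F_i$ must recolour
$$p_i=\zeta_{[1,i]}-\xi_{[1,i]}$$
particles, site by site, and must leave $\zeta_{i+1}$. If some $p_i^x<0$, both the entry and $H$ vanish.

Otherwise, multiply (7) by the $n$ factors (8), absorbing the $(t)_d$ into $\kappa$. We have
$$\zeta_{i+1}=\eta_{n+1-i},\qquad p_i^x+\zeta^x_{i+1}=m_x-\eta^x_{[1,n-i]}-\xi^x_{[1,i]},$$
so the factorials and binomials are those of $H$. The exponent of $q$ is
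$$
\sum_i\langle p_i-\zeta_{[1,i]},\zeta_{i+1}\rangle=-\sum_i\langle\xi_{[1,i]},\eta_{n+1-i}\rangle=-\sum_i\langle\xi_i,\eta_{[1,n+1-i]}\rangle .
$$
Finally, $\kappa$ cancels from Theorem 1 because both transfer matrices preserve content. $\blacksquare$

From now on colour $n+1$ represents holes, and a site in state $\Omega$ is *empty*. Let the sites be indexed by an interval $\Lambda\subseteq\mathbb Z$, finite or infinite. Assume that $q>0$, $q\neq1$, and that every $S_x$ is a stochastic matrix. Consider configurations with finitely many nonempty sites.

In one step of the process $\xi(\tau)$, an empty auxiliary site starts to the left of all particles and is carried to the right by the matrices $PS_x$. The process $\eta(\tau)$ is its mirror image and uses $S_xP$. Particles that never leave the auxiliary site are discarded.

**Corollary 3.** *For all $\eta,\xi$ and all integers $\tau\ge0$,*
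$$\mathbb E_\eta\,H(\eta(\tau),\xi)=\mathbb E_\xi\,H(\eta,\xi(\tau)).$$

*Proof.* Since $H\ge0$, the one-step identity can be iterated, so take $\tau=1$.

The factor of $H$ at site $x$ equals $1$ if either $\eta^x$ or $\xi^x$ is empty. The exponent of $q$ involves only pairs in which a particle of $\xi$ is weakly to the left of a particle of $\eta$. Hence $H$ is unchanged on deleting sites at the left end where $\xi$ is empty, or sites at the right end where $\eta$ is empty.

Choose a finite interval $W\subseteq\Lambda$ containing all particles of $\eta$ and $\xi$. On $W$, take the entry $\langle\eta,\Omega|\cdot|\Omega,\xi\rangle$ of $\mathcal T^*H=H\mathcal T_{\rm rev}$. The deletion rule removes the auxiliary site from $H$ on both sides, leaving
$$
\sum_{\gamma,\sigma}\mathcal T\big((\eta,\Omega)\to(\gamma,\sigma)\big)\,H(\sigma,\xi)
=\sum_{\gamma,\sigma}\mathcal T_{\rm rev}\big((\Omega,\xi)\to(\sigma,\gamma)\big)\,H(\eta,\sigma).
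$$
Now $\eta(1)$ is empty to the right of $W$, and $\xi(1)$ is empty to its left. By the same rule, $H(\eta(1),\xi)$ and $H(\eta,\xi(1))$ can be computed within $W$. So the two sums are the two expectations. $\blacksquare$

When $\Lambda=\mathbb Z$ and no particle escapes to infinity, the processes are Kuan's $\mathcal Z$ and $\mathcal Z_{\rm rev}$, and Corollary 3 is [1, Theorem 4.10].

**Remark.** The corollary needs no estimate on escape, but (2) supplies one. For $m\ge1$ and finite nonzero spectral parameters, a nonempty auxiliary site deposits a particle at an empty site with positive probability.

Otherwise $\check S|\alpha,\Omega\rangle=|\Omega,\alpha\rangle$ for some $\alpha$ with $\alpha_j>0$, $j\le n$. Put $\beta=\alpha-\epsilon_j+\epsilon_{n+1}$. Applying $E_n\cdots E_j$ gives $\check S|\beta,\Omega\rangle=|\Omega,\beta\rangle$. Applying $F_0\cdots F_{j-1}$ instead gives $\check S|\beta,\Omega\rangle=q^{2m}|\Omega,\beta\rangle$, a contradiction. So there is no escape if, for example, the pairs $(m_x,w_x)$ range over a compact set of such parameters on which $S$ is stochastic.
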